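\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\we}{w_\eps}
\newcommand{\fe}{f_\eps}
\newcommand{\Ke}{K_\eps}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Ct}{C^{\theta,\frac{\theta}{2}}}
\newcommand{\Ctt}{C^{2+\theta,1+\frac{\theta}{2}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Chemotaxis with signal consumption:\\
A short proof of solvability and stabilization in general domains}
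\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lankeit and Winkler proved that the Neumann problem for
\[
  \left\{\begin{array}{l}
  u_t=\Delta u-\na\cdot(u\na v),\\[1mm]
  v_t=\Delta v-uv
  \end{array}\right.
\]
in any smoothly bounded domain of $\R^n$ has global weak solutions which eventually become smooth and
converge to constants. This note gives a simpler proof. The signal is shown to decay exponentially by
applying a small-data estimate for $\io u^p$ with an exponent $p<1$ so small that no restriction on the
data remains. The large time analysis then needs neither the energy functional nor any boundary integral.
\end{abstract}

\section{Introduction}
A population of density $u$ which moves toward higher concentrations $v$ of a nutrient, and consumes this
nutrient on its way, is described in the simplest case by
\begin{equation}\label{0}
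  \left\{\begin{array}{ll}
  u_t=\Delta u-\na\cdot(u\na v), \qquad & x\in\Om,\ t>0,\\[1mm]
  v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
  \partial_\nu u=\partial_\nu v=0, & x\in\pO,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad v(x,0)=v_0(x), \qquad & x\in\Om,
  \end{array}\right.
\end{equation}
where $\Om\subset\R^n$ is a bounded domain with smooth boundary; see \cite{survey} for background.

Bounded classical solutions exist if $\|v_0\|_{L^\infty(\Om)}$ is small (\cite{tao}). For large data, the
theory has been built on the functional
\begin{equation}\label{en0}
  \io u\ln u+2\io|\na\sqrt v|^2,
\end{equation}
which is nonincreasing if $\Om$ is convex. It leads to classical solutions when $n=2$
(\cite{win_CPDE}, \cite{jiang}), and to eventually smooth weak solutions in convex domains when $n=3$
(\cite{taowin}). Lankeit and Winkler \cite{LW} obtained weak solvability, eventual smoothness and
stabilization for every $n$ and without convexity. Very recently, Shi, Wang and Yang \cite{SWY} showed by a
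much longer argument, based on rescaling and $\eps$-regularity, that smooth data even give rise to global
classical solutions. Their existence theorem provides bounds on finite time intervals, and it is not used
here.

The purpose of this note is to simplify the proof of the theorem from \cite{LW}. The central difficulty
there is to show that $v$ decays. In a non-convex domain the derivative of \eqref{en0} contains a boundary
integral of unknown sign. In \cite{LW} this is estimated up to a remainder which decays in time, the
dissipation is shown to grow sublinearly, and smallness of $v$ is extracted from time averages.

We avoid this whole line of argument by means of the elementary inequality
\begin{equation}\label{key0}
  \frac{1}{p(p-1)}\,\frac{d}{dt}\io\big(1+p(p-1)v^2\big)u^p+\frac12\io u^{p-2}|\na u|^2\le0
  \qquad\text{if } p(p+1)v^2\le\frac1{16},
\end{equation}
valid for all positive $p\ne1$ (Lemma~\ref{key}). For $p>1$ this is a small-data estimate of the type used
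in \cite{tao}, \cite{taowin} and \cite{LW}. Our observation is that {\em every bounded signal satisfies the
smallness condition if $p$ is close to zero}. For such $p$, \eqref{key0} bounds $\io u^p$ from {\em below}.
This keeps the first eigenvalue of $-\Delta+u$ away from zero, and so $v$ decays exponentially
(Lemma~\ref{decay}). After a waiting time the same inequality therefore applies to any given large $p$,
and linear parabolic theory completes the proof.

The functional \eqref{en0} is thus needed only on bounded time intervals, for the construction of a
solution. There its boundary term may be estimated up to a constant, which in the variable $\sqrt v$
takes only the usual trace inequality. In this part we keep the idea from \cite{LW} of controlling the flux
$u\na v$ through $\iint u|\na v|^2$.

Concave functionals of $u$ have been used before. Coupled integrals involving $u^p$ with $p<1$ occur for
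logarithmic sensitivities in \cite{LW_log}, and $\io\ln(u+1)$ replaces the missing energy for consumption
systems with tensor-valued sensitivities in \cite{win_SIMA} and, for the planar large time problem, in
\cite{win_IMRN}. Apart from local existence, however, no result on chemotaxis systems is assumed below.

\medskip\noindent
{\bf Main results.}\quad
The solution concept is that of \cite{LW}.

\begin{defi}\label{dw}
  Nonnegative functions $u\in L^1_{loc}([0,\infty);W^{1,1}(\Om))$ and
  $v\in L^\infty_{loc}(\bom\times[0,\infty))\cap L^1_{loc}([0,\infty);W^{1,1}(\Om))$ form a
  {\em global weak solution} of \eqref{0} if $u\na v\in L^1_{loc}(\bom\times[0,\infty);\R^n)$ and if all
  $\vp\in C_0^\infty(\bom\times[0,\infty))$ satisfy
  \begin{align}
    \int_0^\infty\!\!\io u\vp_t+\io u_0\vp(\cdot,0)
      &=\int_0^\infty\!\!\io(\na u-u\na v)\cdot\na\vp,\label{wu}\\
    \int_0^\infty\!\!\io v\vp_t+\io v_0\vp(\cdot,0)
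      &=\int_0^\infty\!\!\io(\na v\cdot\na\vp+uv\vp).\label{wv}
  \end{align}
\end{defi}

The following is \cite[Theorem~1.2]{LW}, together with the exponential rate which is pointed out there
after the theorem and which our proof yields directly.

\begin{theo}\label{main}
  Let $\Om\subset\R^n$, $n\ge1$, be a smoothly bounded domain. Assume that $u_0\in L\log L(\Om)$ satisfies
  $0\le u_0\not\equiv0$, and that $v_0>0$ satisfies $\sqrt{v_0}\in W^{1,2}(\Om)\cap L^\infty(\Om)$.
  Then \eqref{0} has a global weak solution with
  \begin{equation}\label{reg}
    \left\{\begin{array}{l}
    u\in L^\infty((0,\infty);L^1(\Om))\cap L^{\frac{n+2}{n}}_{loc}(\bom\times[0,\infty))
      \cap L^{\frac{n+2}{n+1}}_{loc}([0,\infty);W^{1,\frac{n+2}{n+1}}(\Om)),\\[1mm]
    v\in L^\infty(\Om\times(0,\infty))\cap L^2_{loc}([0,\infty);W^{2,2}(\Om)).
    \end{array}\right.
  \end{equation}
  Moreover, there are positive $T,\alpha$ and $C$ such that $u$ and $v$ belong to
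  $C^{2,1}(\bom\times[T,\infty))$ and, with $\mu:=\frac1{|\Om|}\io u_0$,
  \begin{equation}\label{conv}
    \|u(\cdot,t)-\mu\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{L^\infty(\Om)}\le Ce^{-\alpha t}
    \qquad\text{for all } t\ge T.
  \end{equation}
\end{theo}

\section{Preliminaries}
We first recall the $L^q$ and Schauder estimates for the linear Neumann problem
(\cite[Ch.~IV, \S9 and Thm.~IV.5.3]{LSU}, \cite{DHP}). The version below results from applying them to the
product of $z$ with a cut-off function in time, and from the embedding \cite[Lemma~II.3.3]{LSU}.
Throughout, $\theta:=\frac1{n+4}$.

\begin{lem}\label{lin}
  Let $s\in\R$, $0<\tau<\sigma$, $Q:=\bom\times[s,s+\sigma]$ and $Q':=\bom\times[s+\tau,s+\sigma]$.
  Suppose that $z\in C^{2,1}(Q)$ solves $z_t-\Delta z+b\cdot\na z=g$ with $\partial_\nu z=0$ on $\pO$,
  where $b$ is continuous and $|b|\le B$. Then for $n+3\le q<\infty$,
  \begin{equation}\label{Lq}
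    \|\Delta z\|_{L^q(Q')}+\|z\|_{\Ct(Q')}+\|\na z\|_{\Ct(Q')}\le C\big(\|z\|_{L^q(Q)}+\|g\|_{L^q(Q)}\big),
  \end{equation}
  and if $b\equiv0$, then
  \begin{equation}\label{Sch}
    \|z\|_{\Ctt(Q')}\le C\big(\|z\|_{\Ct(Q)}+\|g\|_{\Ct(Q)}\big).
  \end{equation}
  Here $C$ depends only on $\Om,\tau,\sigma,q$ and $B$.
\end{lem}

From now on we fix $\Om,u_0$ and $v_0$ as in Theorem~\ref{main}, and write $m:=\io u_0$ and
$M:=\|v_0\|_{L^\infty(\Om)}$. For $\eps\in(0,1)$ we smooth the data by the Neumann heat semigroup,
\[
  u_{0\eps}:=e^{\eps\Delta}u_0,\qquad v_{0\eps}:=\big(e^{\eps\Delta}\sqrt{v_0}\big)^2.
\]
These functions are smooth and positive in $\bom$, tend to $u_0$ and $v_0$ in $L^1(\Om)$ as
$\eps\searrow0$, and satisfy $\io u_{0\eps}=m$ and $v_{0\eps}\le M$. Since the semigroup decreases the
Dirichlet integral and, by Jensen's inequality, the integral of any convex function, we also have
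\begin{equation}\label{data}
  \io|\na\sqrt{v_{0\eps}}|^2\le\io|\na\sqrt{v_0}|^2,\qquad
  \io u_{0\eps}\ln u_{0\eps}\le\io u_0\ln u_0,\qquad
  \io u_{0\eps}^p\ge\io u_0^p
\end{equation}
for $p\in(0,1)$. We regularize \eqref{0} by a volume-filling effect as in \cite{HP}. With
$\Ke:=\frac1\eps+\|u_{0\eps}\|_{L^\infty(\Om)}$ and $\fe(s):=s-\frac{s^2}{2\Ke}$, consider
\begin{equation}\label{0eps}
  \left\{\begin{array}{ll}
  u_{\eps t}=\Delta\ue-\na\cdot\big(\ue\fe'(\ue)\na\ve\big), \qquad & x\in\Om,\ t>0,\\[1mm]
  v_{\eps t}=\Delta\ve-\fe(\ue)\ve, & x\in\Om,\ t>0,\\[1mm]
  \partial_\nu\ue=\partial_\nu\ve=0, & x\in\pO,\ t>0,\\[1mm]
  \ue(x,0)=u_{0\eps}(x),\quad\ve(x,0)=v_{0\eps}(x), \qquad & x\in\Om.
  \end{array}\right.
\end{equation}
In non-divergence form, the first equation reads
\begin{equation}\label{nd}
  u_{\eps t}-\Delta\ue+\Big(1-\frac{2\ue}{\Ke}\Big)\na\ve\cdot\na\ue=-\ue\Big(1-\frac{\ue}{\Ke}\Big)\Delta\ve,
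\end{equation}
so that the maximum principle rules out blow-up.

\begin{lem}\label{glob}
  For each $\eps\in(0,1)$, \eqref{0eps} has a classical solution with
  $\ue,\ve\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))$ and
  $\ve\in C^0([0,\infty);W^{1,2}(\Om))$. Both components are positive in $\bom\times[0,\infty)$, and for
  all $t\ge0$,
  \begin{equation}\label{basic}
    \io\ue=m,\qquad \ve\le M,\qquad \frac{\ue}{2}\le\fe(\ue)\le\ue,\qquad 0\le\fe'(\ue)\le1.
  \end{equation}
\end{lem}
\begin{proof}
  Standard local theory (\cite[Lemma~3.1]{BBTW}) gives a classical solution, continuous up to $t=0$, on a
  maximal interval $[0,T_\eps)$, where $T_\eps=\infty$ unless
  $\|\ue\|_{L^\infty(\Om)}+\|\ve\|_{W^{1,n+1}(\Om)}$ is unbounded as $t\nearrow T_\eps$. The functions
  $\ue$, $\Ke-\ue$ and $\ve$ are positive in $\bom$ for small $t$. By \eqref{nd} and \eqref{0eps}, each
  solves a homogeneous linear Neumann problem whose coefficients are continuous for $t>0$, and hence
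  remains positive. Now \eqref{basic} follows by integration of the first equation, by comparison in the
  second, and from $0<\ue<\Ke$. In particular, $\ve$ solves a heat equation with bounded source and smooth
  initial data. It is therefore continuous with values in $W^{1,2}(\Om)$, and if $T_\eps$ were finite, then
  \eqref{Lq} would bound $\na\ve$ near $T_\eps$. Thus $T_\eps=\infty$.
\end{proof}

In what follows, all constants and all bounds are independent of $\eps\in(0,1)$.

\section{Energy analysis on bounded time intervals}
We work with the square root of the signal, as is done for instance in \cite{GT}. The first half of the
next proof is the computation from \cite[Lemma~3.3]{win_CPDE}, written in this variable; the use of a trace
inequality in place of convexity follows \cite{jiang}.

\begin{lem}\label{coerc}
  There are $\gamma>0$ and $\Gamma>0$ such that every positive $w\in C^2(\bom)$ with $\partial_\nu w=0$ on
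  $\pO$ satisfies
  \begin{equation}\label{3.1}
    \io\Delta w\Big(\Delta w+\frac{|\na w|^2}{w}\Big)\ge\gamma\io\frac{|D^2(w^2)|^2}{w^2}-\Gamma\io w^2.
  \end{equation}
\end{lem}
\begin{proof}
  Let $\|\cdot\|$ denote the norm in $L^2(\Om)$, and put $P:=\frac1w\na w\otimes\na w$ and $A:=D^2w-P$, so
  that $|P|=\tr P=\frac{|\na w|^2}{w}$. Since $\io\na\cdot(|P|\na w)=0$,
  \begin{equation}\label{ibp}
    \io|P|\Delta w=\|P\|^2-2\io D^2w:P=\|A\|^2-\|D^2w\|^2.
  \end{equation}
  Inserting $D^2w=A+P$ into the first of these equalities gives
  \[
    2\|P\|^2=-\io\big(|P|\tr A+2A:P\big)\le(\sqrt n+2)\|A\|\,\|P\|.
  \]
  As $D^2(w^2)=2w(A+2P)$, with $c_1:=3+\sqrt n$ we obtain
  \begin{equation}\label{AP}
    \|D^2w\|\le c_1\|A\|\qquad\text{and}\qquad\|w^{-1}D^2(w^2)\|\le2c_1\|A\|.
  \end{equation}
  By the classical identity \cite[Thm.~3.1.1.1]{grisvard}, $\|D^2w\|^2-\|\Delta w\|^2$ is the integral over
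  $\pO$ of the second fundamental form evaluated at $\na w$ (and is zero if $n=1$), so it is at most
  $c_2\int_{\pO}|\na w|^2$. To the components of $\na w$ we apply the trace inequality
  $\int_{\pO}\psi^2\le\eta\|\na\psi\|^2+C(\eta)\|\psi\|^2$, valid for every $\eta>0$. Using also
  $\|\na w\|^2\le\|w\|\,\|\Delta w\|$ and Young's inequality, we find $\Gamma>0$ such that
  \[
    \|D^2w\|^2-\|\Delta w\|^2\le\frac1{2c_1^2}\|D^2w\|^2+\Gamma\|w\|^2\le\frac12\|A\|^2+\Gamma\|w\|^2.
  \]
  By \eqref{ibp}, the left side of \eqref{3.1} is therefore at least $\frac12\|A\|^2-\Gamma\|w\|^2$, and
  \eqref{AP} yields the claim with $\gamma:=\frac1{8c_1^2}$.
\end{proof}

This gives the only estimate needed for the construction of a solution. Its dependence on $T$ will play
no role.

\begin{lem}\label{energy}
  For each $T>0$ there is $C(T)>0$ such that
  \begin{equation}\label{en}
    \int_0^T\!\!\io\Big(\frac{|\na\ue|^2}{\ue}+\ue|\na\ve|^2+|D^2\ve|^2\Big)\le C(T)
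    \qquad\text{for all }\eps\in(0,1).
  \end{equation}
\end{lem}
\begin{proof}
  The function $\we:=\sqrt{\ve}$ solves $w_{\eps t}=\Delta\we+\frac{|\na\we|^2}{\we}-\frac12\fe(\ue)\we$.
  We test this by $-4\Delta\we$, and the equation for $\ue$ by $\ln\ue$, to get
  \begin{align*}
    2\frac{d}{dt}\io|\na\we|^2
      &=-4\io\Delta\we\Big(\Delta\we+\frac{|\na\we|^2}{\we}\Big)-2\io\fe(\ue)|\na\we|^2
        -\io\fe'(\ue)\na\ue\cdot\na\ve,\\
    \frac{d}{dt}\io\ue\ln\ue&=-\io\frac{|\na\ue|^2}{\ue}+\io\fe'(\ue)\na\ue\cdot\na\ve.
  \end{align*}
  The last terms cancel in the sum, so that by Lemma~\ref{coerc} and \eqref{basic},
  \[
    \frac{d}{dt}\io\big(\ue\ln\ue+2|\na\we|^2\big)
    +\io\Big(\frac{|\na\ue|^2}{\ue}+\frac{\ue|\na\ve|^2}{4M}+\frac{4\gamma}{M}|D^2\ve|^2\Big)
    \le4\Gamma M|\Om|.
  \]
  It remains to integrate in time, using \eqref{data} and $s\ln s\ge-1$.
\end{proof}

\section{Construction of a global weak solution}
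As the signal enters both equations linearly, strong compactness is required only for $\ue$.

\begin{lem}\label{limit}
  There are a sequence $\eps_j\searrow0$ and a global weak solution $(u,v)$ of \eqref{0} satisfying
  \eqref{reg} such that, as $\eps=\eps_j\searrow0$, we have $\ue\to u$ in
  $L^1_{loc}(\bom\times[0,\infty))$ and $\ve\stackrel{\star}{\wto}v$ in $L^\infty(\Om\times(0,\infty))$.
\end{lem}
\begin{proof}
  Let $T>0$, $\Om_T:=\Om\times(0,T)$ and $r:=\frac{n+2}{n+1}$. The Gagliardo--Nirenberg inequality gives
  \[
    \io\ue^{\frac{n+2}{n}}\le c_1m^{\frac2n}\|\sqrt{\ue}\|_{W^{1,2}(\Om)}^2,
  \]
  so $\ue$ is bounded in $L^{\frac{n+2}{n}}(\Om_T)$ by \eqref{en}. Again by \eqref{en}, each of $\na\ue$
  and $\ue\fe'(\ue)\na\ve$ is the product of $\sqrt{\ue}$ with a field bounded in $L^2(\Om_T)$. Since
  $\frac{n}{2(n+2)}+\frac12=\frac1r$, both are bounded in $L^r(\Om_T)$. Hence $\ue$ is bounded in
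  $L^r((0,T);W^{1,r}(\Om))$, and $u_{\eps t}$ in $L^r((0,T);(W^{1,n+2}(\Om))^\star)$. By the Aubin--Lions
  lemma (\cite{simon}), $(\ue)$ is relatively compact in $L^r(\Om_T)$. A diagonal argument thus provides
  $\eps=\eps_j\searrow0$ along which, for every $T>0$,
  \begin{align*}
    &\ue\to u\ \text{ in $L^r(\Om_T)$ and a.e.}, && \na\ue\wto\na u\ \text{ in } L^r(\Om_T),\\
    &\ve\stackrel{\star}{\wto}v\ \text{ in } L^\infty(\Om\times(0,\infty)),
      && \ve\wto v\ \text{ in } L^2((0,T);W^{2,2}(\Om)).
  \end{align*}
  The limits are nonnegative, and inherit \eqref{reg} from these bounds and \eqref{basic}.

  Since $\Ke\to\infty$, the bounded factors $\fe(\ue)/\ue$ and $\fe'(\ue)$ tend to $1$ a.e. Therefore
  $\fe(\ue)\to u$ in $L^1(\Om_T)$, while both $\sqrt{\ue}$ and $\sqrt{\ue}\fe'(\ue)$ tend to $\sqrt u$ in
  $L^2(\Om_T)$. It follows that $\sqrt{\ue}\na\ve\wto\sqrt u\na v$ in $L^1(\Om_T)$, and then by \eqref{en}
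  also in $L^2(\Om_T)$. Consequently,
  \[
    \ue\fe'(\ue)\na\ve=\big(\sqrt{\ue}\fe'(\ue)\big)\big(\sqrt{\ue}\na\ve\big)\wto u\na v
    \quad\text{and}\quad\fe(\ue)\ve\wto uv\qquad\text{in } L^1(\Om_T).
  \]
  We can thus pass to the limit in every term of the weak form of \eqref{0eps}, and obtain \eqref{wu} and
  \eqref{wv}.
\end{proof}

\section{Large time behavior}
The lemmas of this section rely on Section~2 only. We begin with the inequality \eqref{key0}.

\begin{lem}\label{key}
  Let $p\in(0,\infty)\setminus\{1\}$, $t_0\ge0$ and $\eps\in(0,1)$ be such that
  \begin{equation}\label{small}
    p(p+1)\ve^2\le\frac1{16}\qquad\text{in }\Om\times(t_0,\infty).
  \end{equation}
  Then for all $t>t_0$,
  \begin{equation}\label{mono}
    \frac1{p(p-1)}\,\frac{d}{dt}\io\big(1+p(p-1)\ve^2\big)\ue^p+\frac12\io\ue^{p-2}|\na\ue|^2\le0,
  \end{equation}
  and in particular
  \begin{equation}\label{mono2}
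    \io\ue^p(\cdot,t)\ge\frac12\io\ue^p(\cdot,t_0)\quad\text{if } p<1,\qquad\quad
    \io\ue^p(\cdot,t)\le2\io\ue^p(\cdot,t_0)\quad\text{if } p>1.
  \end{equation}
\end{lem}
\begin{proof}
  We drop the index $\eps$ and abbreviate
  \[
    a:=1+p(p-1)v^2,\qquad s:=f'(u),\qquad X:=u^{\frac p2-1}\na u,\qquad Y:=u^{\frac p2}\na v.
  \]
  By \eqref{small} and \eqref{basic} we have $|a-1|\le\frac1{16}$, $0\le pv\le\frac14$ and $0\le s\le1$.
  An integration by parts shows that the first summand in \eqref{mono} equals
  \begin{align*}
    \io\frac{au^{p-1}}{p-1}\,u_t+\io2u^pv\,v_t
    &=-\io(aX+2pvY)\cdot(X-sY)-\io(2pvX+2Y)\cdot Y-2\io u^pf(u)v^2\\
    &\le\io\Big(-a|X|^2+(as-4pv)X\cdot Y-2(1-pvs)|Y|^2\Big)\\
    &\le\io\Big(-\frac78|X|^2+\frac32|X|\,|Y|-\frac32|Y|^2\Big).
  \end{align*}
  In the last step we used that $as$ and $4pv$ both lie in $[0,\frac32]$. Since
  $|X|\,|Y|\le\frac14|X|^2+|Y|^2$, this proves \eqref{mono}. Thus $\io au^p$ is nondecreasing if $p<1$ and
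  nonincreasing if $p>1$, which implies \eqref{mono2} because $|a-1|\le\frac1{16}$.
\end{proof}

For small $p$ the hypothesis \eqref{small} holds from the start, however large $v_0$ may be. The population
can therefore never concentrate entirely on small sets, and this forces the signal to decay.

\begin{lem}\label{decay}
  There are $\kappa>0$ and $C>0$ such that
  \begin{equation}\label{vdecay}
    \|\ve(\cdot,t)\|_{L^\infty(\Om)}\le Ce^{-\kappa t}\qquad\text{for all $t\ge0$ and }\eps\in(0,1).
  \end{equation}
\end{lem}
\begin{proof}
  Fix $p\in(0,\frac12)$ with $p(p+1)M^2\le\frac1{16}$. By \eqref{data}, \eqref{mono2} with $t_0=0$, and
  H\"older's inequality,
  \[
    0<\frac12\io u_0^p\le\io\ue^p\le|\Om|^{1-2p}\Big(\io\sqrt{\ue}\Big)^{2p}.
  \]
  Hence $\io\sqrt{\ue}\ge c_1$ for all $t>0$ with some $c_1>0$, and the spatial mean $\overline{v}_\eps$ of
  $\ve$ satisfies
  \[
    c_1\overline{v}_\eps\le\io\sqrt{\ue}\,\ve+\io\sqrt{\ue}\,|\ve-\overline{v}_\eps|
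    \le|\Om|^{\frac12}\Big(\io\ue\ve^2\Big)^{\frac12}+m^{\frac12}\|\ve-\overline{v}_\eps\|_{L^2(\Om)}.
  \]
  As $\io\ve^2=|\Om|\overline{v}_\eps^2+\io(\ve-\overline{v}_\eps)^2$, Poincar\'e's inequality provides
  $\kappa>0$ such that
  \[
    2\kappa\io\ve^2\le2\io|\na\ve|^2+\io\ue\ve^2\le2\io|\na\ve|^2+2\io\fe(\ue)\ve^2=-\frac{d}{dt}\io\ve^2.
  \]
  Thus $\|\ve(\cdot,t)\|_{L^2(\Om)}\le M|\Om|^{\frac12}e^{-\kappa t}$. By comparison,
  $\ve(\cdot,t+1)\le e^{\Delta}\ve(\cdot,t)$, and $e^\Delta$ is bounded from $L^2(\Om)$ to
  $L^\infty(\Om)$. This gives \eqref{vdecay} for $t\ge1$, and for $t<1$ we use $\ve\le M$.
\end{proof}

Every exponent now becomes admissible in Lemma~\ref{key} after some time. We can therefore climb from the
mass bound to any $L^p$ bound in finitely many steps of Moser type (a localized iteration of this kind
appears in \cite[Sect.~5.2]{SWY}).

\begin{lem}\label{Lp}
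  For each $p>0$ there are $T(p)>0$ and $C(p)>0$ such that
  \begin{equation}\label{up}
    \io\ue^p(\cdot,t)\le C(p)\qquad\text{for all $t\ge T(p)$ and }\eps\in(0,1).
  \end{equation}
\end{lem}
\begin{proof}
  Let $\lambda:=\frac{n+2}{n}$, so that $W^{1,2}(\Om)\hookrightarrow L^{2\lambda}(\Om)$. It suffices to
  treat the exponents $p_k:=\lambda^{k-\frac12}$, $k=0,1,2,\dots$, none of which equals $1$. For $p_0<1$
  the claim follows from $\io\ue=m$.

  Assume \eqref{up} for $p=p_k$. By Lemma~\ref{decay} there is $t_0\ge T(p)$, independent of $\eps$, such
  that \eqref{small} holds for both $p$ and $\lambda p$. Integrating \eqref{mono} over $(t_0,t_0+1)$ and
  using \eqref{up}, we find $c_1>0$ with
  \[
    \int_{t_0}^{t_0+1}\big\|\ue^{p/2}(\cdot,t)\big\|_{W^{1,2}(\Om)}^2\,dt\le c_1.
  \]
  At some $t_\eps\in(t_0,t_0+1)$ the integrand is at most $c_1$, and so
  $\io\ue^{\lambda p}(\cdot,t_\eps)\le c_2$ by the embedding. Since $\lambda p>1$, \eqref{mono2} with
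  initial time $t_\eps$ gives $\io\ue^{\lambda p}(\cdot,t)\le2c_2$ for all $t\ge t_0+1$.
\end{proof}

From here on, linear theory suffices.

\begin{lem}\label{smooth}
  There are $T>0$ and $C>0$ such that
  \begin{equation}\label{C2}
    \|\ue\|_{\Ctt(\bom\times[t,t+1])}+\|\ve\|_{\Ctt(\bom\times[t,t+1])}\le C
    \qquad\text{for all $t\ge T$ and }\eps\in(0,1).
  \end{equation}
\end{lem}
\begin{proof}
  Let $q:=n+3$, $t\ge T(2q)$ and $Q_i:=\bom\times[t+i,t+5]$ for $i=0,\dots,4$. We apply Lemma~\ref{lin}
  alternately to the two equations. Since $\Ke\ge1$, all resulting bounds are uniform in $t$ and $\eps$.

  By Lemma~\ref{Lp} and \eqref{basic}, $\ue$ and $\fe(\ue)\ve$ are bounded in $L^{2q}(Q_0)$. So \eqref{Lq}
  bounds $\Delta\ve$ in $L^{2q}(Q_1)$, and $\ve$ and $\na\ve$ in $\Ct(Q_1)$. On $Q_1$, equation \eqref{nd}
  then has a bounded drift and a right side bounded in $L^q$, whence \eqref{Lq} bounds $\ue$ and $\na\ue$
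  in $\Ct(Q_2)$.

  Now $\fe(\ue)\ve$ is bounded in $\Ct(Q_2)$, so \eqref{Sch} bounds $\ve$ in $\Ctt(Q_3)$. By \eqref{nd},
  $u_{\eps t}-\Delta\ue$ is then bounded in $\Ct(Q_3)$, and \eqref{Sch} bounds $\ue$ in $\Ctt(Q_4)$. This
  proves \eqref{C2} with $T:=T(2q)+4$.
\end{proof}

It remains to transfer these estimates to the limit.

\begin{proof}[Proof of Theorem~\ref{main}]
  Take $(u,v)$ from Lemma~\ref{limit} and $T$ from Lemma~\ref{smooth}. By the Arzel\`a--Ascoli theorem,
  after modifying $u$ and $v$ on a null set we have $(u_{\eps_j},v_{\eps_j})\to(u,v)$ in
  $C^{2,1}_{loc}(\bom\times[T,\infty))$. For $t\ge T$ the pair $(u,v)$ is thus a classical solution which
  satisfies $\io u=\mu|\Om|$ and the bounds \eqref{vdecay} and \eqref{C2}. Testing the first equation by
  $u-\mu$ and using these bounds, we get
  \[
    \frac{d}{dt}\io(u-\mu)^2+\io|\na u|^2\le\io u^2|\na v|^2\le c_1\io|\na v|^2=-c_1\io v\Delta v
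    \le c_2e^{-\kappa t}\qquad\text{for } t>T.
  \]
  By Poincar\'e's inequality, $\|u(\cdot,t)-\mu\|_{L^2(\Om)}$ therefore decays exponentially. In view of
  \eqref{C2} and the interpolation inequality
  \[
    \|u-\mu\|_{L^\infty(\Om)}\le c_3\|u-\mu\|_{W^{1,\infty}(\Om)}^{\frac n{n+2}}
    \|u-\mu\|_{L^2(\Om)}^{\frac2{n+2}},
  \]
  so does $\|u(\cdot,t)-\mu\|_{L^\infty(\Om)}$. Together with \eqref{vdecay}, this is \eqref{conv}.
\end{proof}

\end{document}
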